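\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\ii{{\rm i}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\s{{\sf s}}
\def\po#1{\langle #1\rangle}
\begin{document}

\title{The $q$-Deformation of the Infinite-State Chiral Potts Model\\
and Its Extension to Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform the integer-spin solution of the star-triangle equation that
Au-Yang and Perk obtained from the chiral Potts model at $N=\infty$. The
deformed solution has six continuous parameters instead of four and has a
domain of positive weights. It is governed by one theta-function condition,
which is proved to be necessary and sufficient. The solution comes from a
duality between two-sided basic hypergeometric sums of arbitrary dimensions,
which also gives a star-star relation for spins in each root lattice
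$A_{n-1}$. In the limit $q\to1$ the ${}_3{\rm H}_3$ identity of Au-Yang and
Perk is extended to all dimensions.
\end{abstract}

\section{Introduction}

The integrable $N$-state chiral Potts model \cite{AMPTY,BPA} owes its
higher-genus rapidity curve to the requirement that the Boltzmann weights be
periodic modulo $N$. Au-Yang and Perk \cite{AP} found that this requirement
leaves a trace at $N=\infty$, where the spins run through all integers. The
star-triangle equation then becomes the evaluation of a Saalsch\"utzian
${}_3{\rm H}_3$ series, valid when two products of three sines are equal.
Their solution has four continuous parameters. Its Fourier transform and its
scaling form are their two solutions with continuous spins. A later account of
the subject is given in \cite{AP30}.

Bazhanov and Sergeev \cite{BS} showed that, at finite $N$, the periodicity
requirement is a classical equation of motion for a background field living on
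the sites. In its general elliptic form this is the equation $Q4$ of
\cite{ABS}. Constant backgrounds give the Kashiwara--Miwa model, and a
trigonometric limit gives the chiral Potts model. A finite-$N$ star-star
relation for spins with several components, anticipated in \cite{BSmulti}, has
recently been derived by Yamazaki \cite{Y}, in general under assumptions on
saddle points.

Less is known for $N=\infty$. The result closest to ours is due to Bazhanov,
Kels and Sergeev \cite[Appendix F]{BKS}. They have an integer-spin model with
a base $q$, whose star-triangle equation sums a particular balanced
very-well-poised ${}_8\psi_8$ series. Its continuous parameters are $q$ and
two spectral variables, so that it has no counterpart of the chiral parameters
of \cite{AP}. Two more recent integer-spin models have weights that are
one-sided \cite{BS6v} or reflection-symmetric \cite{BSdist}.

Here we show that the base $q$ and the chirality can be present together. We
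obtain a star-triangle equation (\ref{ste}) with an arbitrary background on
the three outer sites, and we determine exactly when it holds. Behind it lies
our main result (\ref{dual}), which transforms an $n$-fold two-sided sum into
an $m$-fold one for any $n$ and $m$. This also gives the star-star relation
(\ref{ssr}) in every rank, and the identity (\ref{ord}) for ordinary
hypergeometric sums, whose lowest case is the identity of \cite{AP}. To our
knowledge these results are new. Apart from textbook facts, the proofs use only
a summation formula of Gustafson \cite{Gu}.

Section \ref{sec-old} recalls the identities of Au-Yang and Perk and of
Gustafson. The duality is proved in section \ref{sec-dual}, with its constant
evaluated in Appendix \ref{app-C}. The Boltzmann weights are the subject of
section \ref{sec-ste} and Appendix \ref{app-T}. We take the limit $q\to1$ in
section \ref{sec-lim}, using the estimates of Appendix \ref{app-L}, and we end
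with some remarks in section \ref{sec-dis}.

\section{Two Known Two-Sided Sums}\label{sec-old}

We first state the result to be generalized and then fix the notation for
$q$-series.

\subsection{The chiral Potts model at $N=\infty$}

Write $\po{\alpha}_k=\Gamma(\alpha+k)/\Gamma(\alpha)$. In regime I of
\cite{AP}, an edge between spins $\sigma,\tau\in\Z$ has a weight
\begin{equation}\label{APW}
W(\sigma-\tau)=\po{\alpha}_{\sigma-\tau}/\po{\beta}_{\sigma-\tau},
\end{equation}
with the nonchiral case given by $\alpha+\beta=1$. As shown in
\cite[Section 5]{AP}, the star-triangle equation for these weights amounts to
\begin{equation}\label{APid}
\sum_{k\in\Z}\prod_{i=1}^3\frac{\Gamma(\alpha_i+k)}{\Gamma(\beta_i+k)}
=\frac{\pi^5}{\sin\pi\alpha_2\,\sin\pi\alpha_3\,
\prod_{i}\sin\pi(\beta_i-\alpha_1)\,\prod_{i,j}\Gamma(\beta_j-\alpha_i)},
\end{equation}
subject to the Saalsch\"utz and periodicity conditions
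\begin{equation}\label{APcond}
\sum_{i=1}^3(\beta_i-\alpha_i)=2,\qquad
\prod_{i=1}^3\sin\pi\alpha_i=\prod_{i=1}^3\sin\pi\beta_i .
\end{equation}

\subsection{Notation and Gustafson's sum}

Throughout, $0<q<1$ and all multiplicative parameters are nonzero complex
numbers. We write $x\equiv y$ if $x/y\in q^{\Z}$, and we put
\[
(x)_\infty=\prod_{j\ge0}(1-xq^j),\qquad
(x)_k=\frac{(x)_\infty}{(xq^k)_\infty},\qquad
\theta(x)=(x)_\infty(q/x)_\infty .
\]
Several arguments, or signs $\pm$ in an argument, indicate a product. We have
$\theta(q/x)=\theta(x)=-x\,\theta(1/x)$ and
\begin{equation}\label{refl}
(x)_k\,(q/x)_{-k}=\frac{\theta(x)}{\theta(xq^k)}=(-x)^kq^{k(k-1)/2},
\qquad k\in\Z.
\end{equation}
The products of the components of vectors $a,b,x,y,z$ are denoted by
$A,B,X,Y,Z$, and $|k|$ is the sum of the components of an integer vector $k$.
Let
\[
\Delta(x)=\prod_{i<j}(x_j-x_i),\qquad \Pi(x)=\prod_{i,j}(qx_i/x_j)_\infty .
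\]
If $a$ and $b$ have $r$ components and $x$ has $n$, we define
\begin{equation}\label{Psi}
\Psi_n(a,b;x|\lambda)=\sum_{k\in\Z^n}\lambda^{|k|}\,
\frac{\Delta(x_1q^{k_1},\dots,x_nq^{k_n})}{\Delta(x)}
\prod_{i=1}^r\prod_{j=1}^n\frac{(a_ix_j)_{k_j}}{(b_ix_j)_{k_j}} .
\end{equation}
The part of this sum with $|k|=0$ will be called $H_n(a,b;x)$.

Gustafson \cite[Theorem 1.17]{Gu} evaluated the case $n=r$, see also
\cite[Theorem 4.5]{MS}. If $|q^{1-r}B/A|<|\lambda|<1$ and no denominator
vanishes, then
\begin{equation}\label{Gus}
\Psi_r(a,b;z|\lambda)=
\frac{\theta(\lambda AZ)\,\Pi(z)}{\big(\lambda,\;q^{1-r}B/(A\lambda)\big)_\infty}
\prod_{i,j=1}^r\frac{(b_j/a_i)_\infty}{\big(b_iz_j,\;q/(a_iz_j)\big)_\infty}.
\end{equation}

\section{Duality of Two-Sided Multiple Sums}\label{sec-dual}

We now turn to (\ref{Psi}) with $r=n+m$, where $n,m\ge1$. We shall express
the sum and its dual as determinants and compare these by means of the residue
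theorem.

\subsection{Balancing and periodicity}

The Saalsch\"utz condition is replaced by
\begin{equation}\label{bal}
B=q^nA .
\end{equation}
It makes the function
\begin{equation}\label{E}
E(t)=t^n\prod_{i=1}^r\frac{\theta(b_it)}{\theta(a_it)}
\end{equation}
elliptic, $E(qt)=E(t)$. The periodicity condition is replaced by the
requirement that
\[
z=(x_1,\dots,x_n,y_1,\dots,y_m)
\]
be a complete set of solutions of an equation $E(t)=c$. To be precise, we
require that, for some nonzero $c$ and $\kappa$ and all $t$,
\begin{equation}\label{per}
t^n\prod_{i=1}^r\theta(b_it)-c\prod_{i=1}^r\theta(a_it)
=\kappa\prod_{k=1}^r\theta(t/z_k),\qquad AZ=1 .
\end{equation}
The left-hand side is multiplied by $(-t)^{-r}A^{-1}$ under $t\mapsto qt$. By
the standard factorization of theta functions it always has the form
(\ref{per}), unless it vanishes identically. For nonconstant $E$ and
inequivalent $x_j$, the condition on $x$ is therefore just
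\begin{equation}\label{per2}
E(x_1)=\dots=E(x_n)\ne0,\infty,
\end{equation}
and the $y_j$ are the remaining solutions.

To keep all terms finite we assume
\begin{equation}\label{reg}
a_iz_k\not\equiv1,\quad b_iz_k\not\equiv1\quad\text{for all }i,k,\qquad
x_i\not\equiv x_j,\quad y_i\not\equiv y_j\quad\text{for }i\ne j .
\end{equation}
Setting $t=1/b_j$ in (\ref{per}) then shows that $a_i\not\equiv b_j$ and that
\begin{equation}\label{rho}
\rho:=-\frac c\kappa=\prod_{i=1}^r\frac{\theta(b_jz_i)}{\theta(b_j/a_i)}
\qquad\text{for every }j .
\end{equation}
In the next two subsections we also assume that the $a_i$ are pairwise
inequivalent, and likewise the $b_i$ and the $z_k$.

\subsection{Reduction to determinants}

Let
\[
\Phi(t)=\prod_{i=1}^r\frac{(b_it)_\infty}{(a_it)_\infty},\qquad
\Phi^*(t)=\prod_{i=1}^r\frac{(qa_it)_\infty}{(b_it)_\infty},
\]
and let $f_1,\dots,f_r$ be the functions
\[
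1,\ t,\ \dots,\ t^{n-1},\ (1-b_1t)^{-1},\ \dots,\ (1-b_mt)^{-1}.
\]
For $1\le s\le r$ and $1\le l\le m$ we introduce the single sums
\begin{equation}\label{M}
M_s(t)=\sum_{k\in\Z}\lambda^k\,\Phi(tq^k)f_s(tq^k),\qquad
M^*_l(t)=\sum_{k\in\Z}\Big(\frac q\lambda\Big)^k\Phi^*(tq^k)(tq^k)^{l-1}.
\end{equation}
We call $t$ an $a$-point if some $a_it\equiv1$, and a $b$-point if some
$b_it\equiv1$. Away from these points, $\Phi(tq^k)$ and $\Phi^*(tq^k)$ are
bounded for $k\to+\infty$. For $k\to-\infty$ they are ${\rm O}(q^{-nk})$ and
${\rm O}(q^{-mk})$, by (\ref{bal}). Hence all the sums (\ref{M}) converge
absolutely and locally uniformly there, provided $q<|\lambda|<1$. The function
$M_s$ has at most simple poles, at the $a$-points, and $M_l^*$ has at most
simple poles, at the $b$-points.

Expanding the Vandermonde determinant in (\ref{Psi}) gives
\begin{align}
\det\big[M_s(x_j)\big]_{s,j=1}^n
&=\Delta(x)\prod_{j=1}^n\Phi(x_j)\;\Psi_n(a,b;x|\lambda),\label{det1}\\
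\det\big[M^*_l(y_j)\big]_{l,j=1}^m
&=\Delta(y)\prod_{j=1}^m\Phi^*(y_j)\;\Psi_m(b,qa;y|q/\lambda).\label{det2}
\end{align}
It also shows that both multiple sums converge absolutely.

\subsection{Bilinear relations}

Fix $s$ and $l$ and consider $\Omega(t)=tM_s(t)M_l^*(t)$. Multiplying the two
series, with $d$ the difference of the summation indices, we find
\begin{equation}\label{Om}
\Omega(t)=\sum_{d\in\Z}\Big(\frac{q^l}{\lambda}\Big)^d\sum_{k\in\Z}\omega_d(tq^k),
\qquad
\omega_d(t)=t^lf_s(t)\prod_{i=1}^r\frac{(b_it)_d}{(a_it)_{d+1}} .
\end{equation}
Split this as $\Omega_++\Omega_0+\Omega_-$ according to the sign of $d$. Each
part is invariant under $t\mapsto qt$. The rational functions $\omega_d$ have
only simple poles in $\C^*$, and the convergence is uniform on small circles
around them. So each part is meromorphic on the torus $\C^*/q^\Z$, and its
residues can be taken term by term.

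We need the total residue of $\Omega\,dt/t$ at the $b$-points of the torus.
For $d\ge1$ the function $\omega_d$ has no pole at a $b$-point, since
$(b_it)_d$ cancels a possible pole of $f_s$. Thus $\Omega_+$ contributes
nothing. For $d\le-1$ we have
\[
\frac{(b_it)_d}{(a_it)_{d+1}}=\frac{(a_itq^{d+1})_{-d-1}}{(b_itq^d)_{-d}},
\]
so that \emph{all} poles of $\Omega_-$ are $b$-points. Their residues add up
to zero by the residue theorem. Finally, $\omega_0$ has a pole at a $b$-point
only if $s=n+i>n$, namely at $t=1/b_i$. The total residue is therefore zero
for $s\le n$, and it is $-b_i^{-l}/\prod_j(1-a_j/b_i)$ for $s=n+i$.

Now we apply the residue theorem on the torus to
\[
\frac{\Omega(t)}{E(t)-c}\,\frac{dt}{t}.
\]
This form is regular at the $a$-points, because $E$ has poles there. At the
$b$-points $E$ vanishes, so the residues just found are multiplied by $-1/c$.
The only other poles are the $z_k$, which are simple zeros of $E-c$. We obtain
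\begin{equation}\label{bil}
\sum_{k=1}^r\frac{M_s(z_k)M_l^*(z_k)}{E'(z_k)}=
\begin{cases}0,&s\le n,\\ N_{il},&s=n+i,\end{cases}
\qquad
N_{il}=\frac{-b_i^{-l}}{c\prod_{j=1}^r(1-a_j/b_i)} .
\end{equation}

\subsection{The duality transformation}

Let $M$ be the $r\times r$ matrix with entries $M_s(z_k)$. Let $Q$ have the
entries $Q_{kj}=\delta_{kj}$ for $j\le n$ and
$Q_{k,n+l}=M^*_l(z_k)/E'(z_k)$. Then $Q$ is block triangular, and by
(\ref{bil}) so is $MQ$. Taking determinants,
\begin{equation}\label{minor}
\det\big[M_s(x_j)\big]_{s,j=1}^n
=\frac{\det M}{\det N\,\prod_{j=1}^mE'(y_j)}\,
\det\big[M^*_l(y_j)\big]_{l,j=1}^m .
\end{equation}
The determinant of $M$ is a sum of the type (\ref{Gus}). In Appendix
\ref{app-C} we use this to show that
\begin{equation}\label{ratio}
\frac{\det M}{\det N\,\prod_{j}E'(y_j)}=
\rho^m\,\frac{\Delta(x)\Pi(x)}{\Delta(y)\Pi(y)}\,
\frac{\prod_{i,j=1}^r(b_j/a_i)_\infty}{\prod_{i=1}^r\prod_{j=1}^n\theta(a_ix_j)} .
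\end{equation}
Substituting (\ref{det1}), (\ref{det2}) and (\ref{ratio}) into (\ref{minor})
gives our main result.

\medskip\noindent
\emph{Let $n,m\ge1$ and $r=n+m$, and assume (\ref{bal}), (\ref{per}) and
(\ref{reg}). Then, for $q<|\lambda|<1$,}
\begin{equation}\label{dual}
\Psi_n(a,b;x|\lambda)=C\,\Psi_m(b,qa;y|q/\lambda),
\end{equation}
\emph{where, with $\rho$ given by (\ref{rho}),}
\begin{equation}\label{C}
C=\rho^m\,\frac{\Pi(x)}{\Pi(y)}\prod_{i=1}^r\left[
\frac{\prod_{j=1}^r(b_j/a_i)_\infty}
{\prod_{j=1}^n\big(b_ix_j,\;q/(a_ix_j)\big)_\infty}
\prod_{j=1}^m\frac{(qa_iy_j)_\infty}{(b_iy_j)_\infty}\right].
\end{equation}
\emph{Since $C$ is independent of $\lambda$, we also have}
\begin{equation}\label{dual0}
H_n(a,b;x)=C\,H_m(b,qa;y).
\end{equation}

The extra assumptions made after (\ref{rho}) have been dropped here. Indeed,
they can be met by an arbitrarily small change of $a$, $b$ and $c$ that
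preserves (\ref{bal}) and avoids the finitely many critical values of $E$. The
zeros $z_k$ move continuously, and $AZ$ stays equal to $1$ because it lies in
$q^\Z$. Under (\ref{reg}) both sides of (\ref{dual}) are continuous in the
parameters, as the sums converge locally uniformly.

\subsection{Summable cases}

For $m=1$ the sum on the right of (\ref{dual0}) has a single term. Thus, for
$r=n+1$, the sum over the root lattice $A_{n-1}$ is a product,
\begin{equation}\label{Ansum}
H_n(a,b;x)=C,\qquad y_1=1/(AX).
\end{equation}

Let us write out the case $n=2$. Take $x=(w,1/w)$, and put $b_i=q/e_i$ and
$a_i=e_{i+3}$ for $i=1,2,3$. Conditions (\ref{bal}) and (\ref{per2}) become
\begin{equation}\label{P}
\prod_{i=1}^6e_i=q,\qquad
P(w):=\frac{E(w)}{E(1/w)}=w^4\prod_{i=1}^6\frac{\theta(e_i/w)}{\theta(e_iw)}=1 .
\end{equation}
The function $E$ is nonconstant and (\ref{reg}) holds if
\begin{equation}\label{reg2}
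w^2\not\equiv1,\qquad e_iw\not\equiv1,\qquad e_i/w\not\equiv1,\qquad
e_ie_j\not\equiv1\quad(i\ne j).
\end{equation}
In the summand we use (\ref{refl}) to reverse the factors with index $-k$. In
$C$ we use $qa_1y_1=q/(e_5e_6)$, $b_1y_1=e_2e_3$ and their permutations, and
$\rho=\theta(e_1w^{\pm1})\theta(e_2e_3)/\prod_{j=4}^6\theta(e_1e_j)$. Under
(\ref{P}) and (\ref{reg2}) we thus have
\begin{equation}\label{psi8}
\sum_{k\in\Z}q^k\,\frac{1-w^2q^{2k}}{1-w^2}
\prod_{i=1}^6\frac{(e_iw)_k}{(qw/e_i)_k}=R(e,w),
\end{equation}
where
\begin{equation}\label{R}
R(e,w)=G\,\frac{(q,\,qw^{\pm2})_\infty\prod_{i<j}\big(q/(e_ie_j)\big)_\infty}
{\prod_{i}(qw^{\pm1}/e_i)_\infty},\qquad
G=\frac{\theta(e_1w^{\pm1})}{\prod_{j=2}^6\theta(e_1e_j)} .
\end{equation}
The conditions, the sum and the nonzero factor multiplying $G$ are all
symmetric in the $e_i$. Hence $G$ is symmetric too when (\ref{P}) holds.

\subsection{Relation with earlier formulae}

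For $c\to0$ one may take $x_j\to q/b_j$ and $y_j\to1/b_{n+j}$. The sums then
become one-sided, which is the setting of Kajihara's transformation between
series of different dimensions \cite{Ka}. Rosengren \cite{Ro} reduced two-sided
sums with $r>n$ to finite sums when $r-n$ of the ratios $a_i/b_i$ are
nonnegative integer powers of $q$. In (\ref{dual}) the $a_i$ and $b_i$ are
generic apart from (\ref{bal}), and both sums are two-sided. The analogue of
(\ref{dual0}) for elliptic integrals is due to Rains \cite{Ra}.

The use of determinants of one-dimensional objects to change the dimension
goes back to \cite{Ra,RS}, and (\ref{bil}) is akin to the duality relations
for one-sided series in \cite{BJ}. The passage from $n$ solutions of $E=c$ to
the other $m$ is familiar from the matching of Bethe vacua under Seiberg
duality \cite{CKW}.

The single sum (\ref{psi8}) lies closest to classical material. Relations with
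several terms are known for the very-well-poised ${}_8\psi_8$, among them
M.~Jackson's expansion and Gosper's bilateral form of F.H.~Jackson's sum, see
\cite[Chapter 5]{GR} and \cite{CS}. These should offer another route to
(\ref{psi8}). The point of (\ref{P}) is that one series by itself becomes a
product, as a star-triangle equation requires.

\section{The Star-Triangle Equation for $q<1$}\label{sec-ste}

We next interpret these identities in terms of Boltzmann weights. As in the
finite-$N$ construction of \cite{BS}, each site carries a fixed background
value as well as a fluctuating spin.

\subsection{Boltzmann weights}

For backgrounds $\xi,\eta\in\C^*$, spins $\sigma,\tau\in\Z$ and a spectral
variable $u$, we define the edge and site weights
\begin{align}
W_u(\xi,\sigma|\eta,\tau)&=\Big(\frac q{u^2}\Big)^{\sigma}
\frac{(u\xi/\eta)_{\sigma-\tau}\,(u\xi\eta)_{\sigma+\tau}}
{\big(q\xi/(u\eta)\big)_{\sigma-\tau}\,(q\xi\eta/u)_{\sigma+\tau}},\label{W}\\
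S(\xi,\sigma)&=q^{-\sigma}\,\frac{1-\xi^2q^{2\sigma}}{1-\xi^2}.\label{S}
\end{align}
With $g(\xi,\sigma)=\xi^{2\sigma}q^{\sigma^2}$, formula (\ref{refl}) gives
\begin{equation}\label{gg}
\frac{\theta(u\xi\eta)\,\theta(u\xi/\eta)}
{\theta(u\xi\eta q^{\sigma+\tau})\,\theta(u\xi q^{\sigma-\tau}/\eta)}
=\Big(\frac{u^2}q\Big)^{\sigma}g(\xi,\sigma)\,g(\eta,\tau).
\end{equation}
Applying this to the numerator of (\ref{W}), we get
\begin{equation}\label{WV}
W_u(\xi,\sigma|\eta,\tau)=g(\xi,\sigma)g(\eta,\tau)\,
\frac{V_u(\xi q^\sigma,\eta q^\tau)}{V_u(\xi,\eta)},\qquad
V_u(\xi,\eta)=(q\xi^{\pm1}\eta^{\pm1}/u)_\infty,
\end{equation}
where $V_u$ has four factors. So the weight is unchanged when the two sites
are exchanged together with their backgrounds. For $\xi\ne\eta$ it generally
changes when only the spins are exchanged, and in this sense it is chiral.

\subsection{Summation over the central spin}

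Consider a star with background $w$ at its center and $\xi_1,\xi_2,\xi_3$ at
its ends. Let
\begin{equation}\label{ue}
u_1u_2u_3=q^{1/2},\qquad e_{2i-1}=u_i\xi_i,\quad e_{2i}=u_i/\xi_i,
\end{equation}
and
\[
\mathcal Z(\sigma_1,\sigma_2,\sigma_3)=
\sum_{k\in\Z}S(w,k)\prod_{i=1}^3W_{u_i}(w,k|\xi_i,\sigma_i).
\]
Denote by $e'$ the result of replacing each $\xi_i$ by $\xi_iq^{\sigma_i}$ in
$e$. Because $(x)_{k+j}=(x)_j(xq^j)_k$, the sum $\mathcal Z$ equals
$\prod_iW_{u_i}(w,0|\xi_i,\sigma_i)$ times the series in (\ref{psi8}) with
parameters $e'$. A shift $e_i\mapsto e_iq^j$ multiplies $P(w)$ by $w^{2j}$, so
$P(w)$ is the same for $e$ and $e'$. If $P(w)=1$, the series is therefore
equal to $R(e',w)$.

In the present variables (\ref{R}) reads
\[
R(e,w)=G\,(q,qw^{\pm2})_\infty
\prod_{i}\frac{(q/u_i^2)_\infty}{V_{u_i}(w,\xi_i)}
\prod_{i<j}V_{u_iu_j}(\xi_i,\xi_j),
\]
\begin{equation}\label{G2}
G=\frac{\theta(u_1\xi_1w^{\pm1})}
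{\theta(u_1^2)\,\theta(u_1u_2\xi_1\xi_2^{\pm1})\,\theta(u_1u_3\xi_1\xi_3^{\pm1})}.
\end{equation}
Write $g_i=g(\xi_i,\sigma_i)$. By (\ref{gg}), passing from $e$ to $e'$
multiplies $G$ by
$(u_1^2u_2^2u_3^2/q)^{\sigma_1}g_1g_2g_3=g_1g_2g_3$. By (\ref{WV}), it
multiplies the rest of $R$ by
\[
\frac1{g_1g_2g_3}\,
\frac{\prod_{i<j}W_{u_iu_j}(\xi_i,\sigma_i|\xi_j,\sigma_j)}
{\prod_iW_{u_i}(w,0|\xi_i,\sigma_i)} .
\]
Hence $\mathcal Z$ is $R(e,w)$ times the product of the three weights of the
triangle.

For the converse we drop the assumption $P(w)=1$. In Appendix \ref{app-T} we
show that, for $q\xi_1^2\ne1$ and with a finite constant $K_0$,
\begin{multline}\label{defect}
K_0\Big[\mathcal Z(1,0,0)-\mathcal Z(0,0,0)
\prod_{j=2,3}W_{u_1u_j}(\xi_1,1|\xi_j,0)\Big]\\
=\big(1-P(w)\big)\prod_{i=1}^6\frac{(e_iw)_\infty}{(qw/e_i)_\infty}.
\end{multline}
A star-triangle equation makes the bracket vanish, whereas the last product is
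nonzero by (\ref{reg2}). We have thus proved the following.

\medskip\noindent
\emph{Assume (\ref{ue}) and (\ref{reg2}). If $P(w)=1$, then for all
$\sigma_1,\sigma_2,\sigma_3\in\Z$}
\begin{equation}\label{ste}
\sum_{k\in\Z}S(w,k)\prod_{i=1}^3W_{u_i}(w,k|\xi_i,\sigma_i)
=R\prod_{i<j}W_{u_iu_j}(\xi_i,\sigma_i|\xi_j,\sigma_j),
\end{equation}
\emph{with $R=R(e,w)$. Conversely, if $q\xi_1^2\ne1$ and (\ref{ste}) holds
with any spin-independent $R$, then $P(w)=1$.}

\subsection{The background equation}

The condition $P(w)=1$ says that $w$ is a zero of
\[
T(w)=w^2\prod_{i=1}^6\theta(e_i/w)-w^{-2}\prod_{i=1}^6\theta(e_iw).
\]
We have $T(1/w)=-T(w)$ and $T(qw)=q^{-3}w^{-6}T(w)$. Unless it vanishes
identically, $T$ therefore has six zeros modulo $q^\Z$. Four of them are
$\pm1$ and $\pm q^{1/2}$, which are excluded by (\ref{reg2}). The other two
form a pair $w,1/w$. So the outer backgrounds can be chosen freely, and they
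determine the central one up to inversion and shifts by powers of $q$. The
solution (\ref{ste}) has the six continuous parameters
$q,u_1,u_2,\xi_1,\xi_2,\xi_3$.

In terms of $F_u(\xi,\eta)=\theta(u\xi\eta^{\pm1})/\theta(u\xi^{-1}\eta^{\pm1})$
the condition reads
\begin{equation}\label{Q4}
F_{u_1}(w,\xi_1)\,F_{u_2}(w,\xi_2)\,F_{u_3}(w,\xi_3)=w^4 .
\end{equation}
Up to half-period shifts this is the three-leg form of $Q4$ met at finite $N$
in \cite{BS}. The invariance of (\ref{G2}) under $e_1\leftrightarrow e_2$
gives
\begin{equation}\label{legs}
F_{u_1}(\xi_1,w)=F_{u_1u_2}(\xi_1,\xi_2)\,F_{u_1u_3}(\xi_1,\xi_3),
\end{equation}
and similarly at the other two ends. A star-triangle move inside a larger
graph thus preserves the product of the $F$'s around every other site, and
with it any condition of the form (\ref{Q4}) imposed there.

By (\ref{refl}), the constant backgrounds $w=\xi_i=\ii q^{j/2}$, $j\in\Z$,
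solve (\ref{Q4}) for all spectral variables. They give nonchiral weights of
Kashiwara--Miwa type, which is the situation of \cite{BKS}.

\subsection{Positive weights}

Let $q^{1/2}<u<1$, and let $\xi,\eta$ lie on the positive imaginary axis with
$u<\xi/\eta<1/u$. The factors of (\ref{W}) with index $\sigma+\tau$ have
negative arguments, so they are positive. The two factors with index
$\sigma-\tau$ have arguments in $(q,1)$, so they have equal signs. Hence
$W_u>0$ for all spins, and clearly $S>0$.

Now let $q^{1/2}<u_i<1$ in (\ref{ue}), so that also $q^{1/2}<u_iu_j<1$ for
$i\ne j$. At $\xi_1=\xi_2=\xi_3=\ii$ we have $T(e_1)\ne0$. The zeros of $T$
are then $\pm1$, $\pm q^{1/2}$, $\pm\ii$, and all of them are simple. Moreover,
$T$ is real when $w$ and the $\xi_i$ are imaginary. By the implicit function
theorem, all imaginary $\xi_i$ close to $\ii$ give an imaginary solution $w$
close to $\ii$, for which (\ref{reg2}) holds. All weights in (\ref{ste}) are
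therefore positive on an open set of six real parameters.

\subsection{Star-star relation in higher rank}

For spins with several components, the role of (\ref{ste}) is taken by the
star-star relation \cite{BB,BSmulti}. Let $n\ge2$. The state of a site is now
$\s=(\xi,\sigma)$, with $\xi\in(\C^*)^n$, $\prod_i\xi_i=1$, and
$\sigma\in\Z^n$, $|\sigma|=0$. Having fixed logarithms of the $\xi_i$, we put
\[
h(\s)=\prod_{i=1}^n\xi_i^{n\sigma_i/2}q^{n\sigma_i^2/4},\qquad
\mathcal S(\s)=\frac{\Delta(\xi_1q^{\sigma_1},\dots,\xi_nq^{\sigma_n})}{\Delta(\xi)},
\]
and, for $\s'=(\eta,\tau)$,
\begin{equation}\label{Wn}
\mathcal W_u(\s,\s')=\frac1{h(\s)h(\s')}
\prod_{i,j=1}^n(u\xi_i/\eta_j)_{\sigma_i-\tau_j}.
\end{equation}
From (\ref{refl}) we have
\begin{equation}\label{inv}
\mathcal W_u(\s,\s')\,\mathcal W_{q/u}(\s',\s)=1 .
\end{equation}

Take four outer sites $\s_p=(\xi^{(p)},\sigma^{(p)})$, two central backgrounds
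$\xi$ and $\eta$, and spectral variables with $u_1u_2u_3u_4=q$. We use
(\ref{dual0}) with $m=n$ and
\begin{equation}\label{ab}
a=\Big(\frac{u_1}{\xi^{(1)}},\frac{u_3}{\xi^{(3)}}\Big),\quad
b=\Big(\frac{q}{u_2\xi^{(2)}},\frac{q}{u_4\xi^{(4)}}\Big),\quad
x=\xi,\quad y=\frac{\eta}{u_1u_3},
\end{equation}
where the divisions are componentwise. Condition (\ref{bal}) is automatic.

Put $\mu=(\sigma^{(1)},\sigma^{(3)})$ and $\nu=(\sigma^{(2)},\sigma^{(4)})$,
and replace $a_i$ by $a_iq^{-\mu_i}$ and $b_i$ by $b_iq^{-\nu_i}$. By
(\ref{refl}), this divides $\prod_i\theta(a_it)$ by the constant
\[
\gamma=\prod_i(a_it)_{-\mu_i}\big(q/(a_it)\big)_{\mu_i}
=\prod_ia_i^{-\mu_i}q^{\mu_i^2/2},
\]
and $\prod_i\theta(b_it)$ by a similar constant. So (\ref{per}) remains valid
with the same $z$, and $\rho$ becomes $\gamma\rho$. We multiply the shifted
identity (\ref{dual0}) by
$\prod_{i,j}(a_ix_j)_{-\mu_i}/(b_ix_j)_{-\nu_i}$ and use (\ref{C}). The outcome
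is
\begin{multline}\label{shifted}
\sum_{|\sigma|=0}\mathcal S(\xi,\sigma)
\prod_{i,j}\frac{(a_ix_j)_{\sigma_j-\mu_i}}{(b_ix_j)_{\sigma_j-\nu_i}}\\
=\frac{C\,\gamma^{2n}}{\prod_{i,j}(b_j/a_i)_{\mu_i-\nu_j}}
\sum_{|\tau|=0}\mathcal S(\eta,\tau)
\prod_{i,j}\frac{(b_iy_j)_{\tau_j-\nu_i}}{(qa_iy_j)_{\tau_j-\mu_i}},
\end{multline}
where $C$ is the constant of the unshifted parameters.

Each product in (\ref{shifted}) can be expressed through (\ref{Wn}) and
(\ref{inv}). With $h_p=h(\s_p)$, the left-hand side produces the extra factor
$h_1h_3/(h_2h_4)$. On the right, $\gamma^{2n}=(h_1h_3)^4$, the denominator
produces $(h_1h_2h_3h_4)^{-2}$, and the sum produces $h_2h_4/(h_1h_3)$. The
extra factors on the two sides agree, and we conclude as follows.

\medskip\noindent
\emph{If the parameters (\ref{ab}) satisfy (\ref{per}) and (\ref{reg}), then
for all values of the outer spins, with $\s=(\xi,\sigma)$ and
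$\s'=(\eta,\tau)$,}
\begin{align}
&\sum_{|\sigma|=0}\mathcal S(\s)\,\mathcal W_{u_1}(\s,\s_1)\mathcal W_{u_2}(\s_2,\s)
\mathcal W_{u_3}(\s,\s_3)\mathcal W_{u_4}(\s_4,\s)\nonumber\\
&\quad=C\prod_{i=1,3}\ \prod_{j=2,4}\mathcal W_{u_iu_j}(\s_j,\s_i)\nonumber\\
&\qquad\times\sum_{|\tau|=0}\mathcal S(\s')\,\mathcal W_{u_3}(\s_1,\s')
\mathcal W_{u_4}(\s',\s_2)\mathcal W_{u_1}(\s_3,\s')\mathcal W_{u_2}(\s',\s_4).
\label{ssr}
\end{align}

There is a homogeneous solution in every rank, analogous to the
$\Z_n$-symmetric backgrounds of \cite{BSmulti,Y}. Let all six backgrounds
consist of the $n$ roots of $t^n=(-1)^{n-1}$, and write $\theta_n$ for the
theta function with base $q^n$. Then
$\prod_i\theta(vt/\xi_i)=\theta_n((-1)^{n-1}v^nt^n)$. At all $2n$ points $x_j$
and $y_j$ the function $E$ consequently takes the value
\[
(-1)^{n-1}\,\frac{\theta_n(u_2^n)\,\theta_n(u_4^n)}{\theta_n(u_1^n)\,\theta_n(u_3^n)} .
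\]
With this one background, (\ref{ssr}) therefore holds for all generic spectral
variables.

\section{The $q\to1$ Limit}\label{sec-lim}

We finally return to ordinary hypergeometric sums. In the limit, one component
of $x$ and one of $y$ stay away from $1$, and their only effect is to remove
the constraints on the summation indices in (\ref{dual0}).

\subsection{The limiting conditions}

In this section $n\ge1$, $m\ge0$ and $r=n+m+2$. Let $\alpha,\beta\in\C^r$
satisfy
\begin{equation}\label{bal1}
\sum_{i=1}^r(\beta_i-\alpha_i)=n+1,
\end{equation}
and let $\zeta\in\C^n$, $\zeta'\in\C^m$ and $K\ne0$ be such that, for all $s$,
\begin{multline}\label{per1}
\prod_{i=1}^r\sin\pi(\alpha_i+s)+(-1)^n\prod_{i=1}^r\sin\pi(\beta_i+s)\\
=K\prod_{j=1}^n\sin\pi(s-\zeta_j)\prod_{j=1}^m\sin\pi(s-\zeta'_j).
\end{multline}
Such a factorization exists for generic $\alpha$ and $\beta$, because
(\ref{bal1}) cancels the terms ${\rm e}^{\pm\ii\pi rs}$ on the left. We assume
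that the $n+m$ numbers $\zeta_j,\zeta'_j$ are distinct modulo $\Z$, and that
none of them is congruent to any $-\alpha_i$ or $-\beta_i$.

\subsection{A multiple two-sided identity}

We apply (\ref{dual0}) with $n+1$ and $m+1$ in place of $n$ and $m$, and with
$a_i=q^{\alpha_i}$, $b_i=q^{\beta_i}$, $c=E(\ii)$. Appendix \ref{app-L} shows
that, for $q$ close to $1$, condition (\ref{per}) is solved by
\begin{equation}\label{xy}
x=(\ii,q^{\zeta_1(q)},\dots,q^{\zeta_n(q)}),\qquad
y=(-\ii q^{\delta(q)},q^{\zeta'_1(q)},\dots,q^{\zeta'_m(q)}),
\end{equation}
where $\zeta(q)\to\zeta$, $\zeta'(q)\to\zeta'$ and $\delta(q)$ converges. It
also shows that $H_{n+1}(a,b;x)$ tends to the absolutely convergent sum
\begin{equation}\label{calH}
\mathcal H_n(\alpha,\beta;\zeta)=\sum_{k\in\Z^n}\frac{\Delta(\zeta+k)}{\Delta(\zeta)}
\prod_{i=1}^r\prod_{j=1}^n
\frac{\po{\alpha_i+\zeta_j}_{k_j}}{\po{\beta_i+\zeta_j}_{k_j}},
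\end{equation}
that the dual sum behaves in the same way, and that $C$ has a finite limit,
which is computed there. With $\mathcal H_0=1$, the result is as follows.

\medskip\noindent
\emph{Under the assumptions of the preceding subsection,}
\begin{align}
\mathcal H_n(\alpha,\beta;\zeta)={}&
\frac{(\pi^2/K)^{m+1}}{\prod_{i,j=1}^r\Gamma(\beta_j-\alpha_i)}\,
\frac{\prod_{i,j=1}^m\Gamma(1+\zeta'_i-\zeta'_j)}
{\prod_{i,j=1}^n\Gamma(1+\zeta_i-\zeta_j)}\;
\mathcal H_m(\beta,\alpha+1;\zeta')\nonumber\\
&\times\prod_{i=1}^r\Bigg[\prod_{j=1}^n\Gamma(\beta_i+\zeta_j)\Gamma(1-\alpha_i-\zeta_j)
\prod_{j=1}^m\frac{\Gamma(\beta_i+\zeta'_j)}{\Gamma(1+\alpha_i+\zeta'_j)}\Bigg],
\label{ord}
\end{align}
\emph{where $\alpha+1$ has the components $\alpha_i+1$. In particular, the case
$m=0$ evaluates an $n$-fold two-sided sum in closed form for every $n$.}

\subsection{Relation with the Au-Yang--Perk formula}

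Take $n=1$, $m=0$ and $\zeta_1=0$. Then (\ref{bal1}) and (\ref{per1}) are the
two conditions (\ref{APcond}). Setting $s=-\alpha_1$ in (\ref{per1}) gives
$K=\prod_i\sin\pi(\beta_i-\alpha_1)/\sin\pi\alpha_1$. After multiplication by
$\prod_i\Gamma(\alpha_i)/\Gamma(\beta_i)$, formula (\ref{ord}) becomes exactly
(\ref{APid}).

The same limit can be taken in the weights. For $u=q^\vartheta$,
$\xi=\ii q^{p}$ and $\eta=\ii q^{p'}$ we find $S\to1$ and
\[
W_u(\xi,\sigma|\eta,\tau)\to
\frac{\po{\vartheta+p-p'}_{\sigma-\tau}}{\po{1-\vartheta+p-p'}_{\sigma-\tau}} .
\]
This is the general weight (\ref{APW}), with chirality
$\alpha+\beta-1=2(p-p')$. Of our six parameters, $q$ has been used up and a
common shift of the backgrounds has dropped out. This leaves the four
parameters of \cite{AP}.

\section{Discussion}\label{sec-dis}

The periodicity condition (\ref{APcond}) was inherited from a finite cyclic
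sum. Formula (\ref{defect}) and its proof give its deformation a meaning that
does not refer to finite $N$: the boundary terms at $k=+\infty$ and
$k=-\infty$ have to cancel. In higher rank the condition says that the
lattices $x_jq^\Z$ lie in one fiber of the elliptic function $E$, and the dual
sum runs over the rest of that fiber.

Several questions remain. For $q<1$ the weights depend on the sum of the spins
as well as on their difference. The Fourier transform of \cite{AP} therefore
does not directly give a model with continuous spins, and we have deformed only
the integer-spin solution. We have not computed free energies, for which one
would first have to select solutions of (\ref{Q4}) on a large lattice. Nor have
we treated the finite-$N$ elliptic star-star relation of \cite{Y}. As the
argument leading to (\ref{bil}) needs no saddle points, it may be of use there
too.

\appendix

\section{The Constant $C$}\label{app-C}

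Here we prove (\ref{ratio}). Put
\[
\epsilon=(-1)^{m(m-1)/2},\qquad
D=(b_1\cdots b_m)^{r-1}\,\Delta(1/b_1,\dots,1/b_m)\ne0 .
\]
The functions $f_s(t)\prod_{i\le m}(1-b_it)$ are polynomials of degree less
than $r$. Hence
\begin{equation}\label{A1}
\det\big[f_s(t_k)\big]_{s,k=1}^r=
\frac{\epsilon D\,\Delta(t)}{\prod_{i=1}^m\prod_{k=1}^r(1-b_it_k)},
\end{equation}
where the constant is found by multiplying by $\prod_i(1-b_it_{n+i})$ and
letting $t_{n+i}\to1/b_i$.

Let $\tilde b=(qb_1,\dots,qb_m,b_{m+1},\dots,b_r)$. By (\ref{M}) and
(\ref{A1}),
\[
\det M=\epsilon D\,\Delta(z)
\prod_{i,j=1}^r\frac{(\tilde b_iz_j)_\infty}{(a_iz_j)_\infty}\;
\Psi_r(a,\tilde b;z|\lambda).
\]
The product of the $\tilde b_i$ is $q^rA$, so (\ref{Gus}) applies for
$q<|\lambda|<1$. Its $\lambda$-dependent factor is
$\theta(\lambda AZ)/\theta(\lambda)=1$. Thus
\begin{equation}\label{A2}
\det M=\epsilon D\,\Delta(z)\Pi(z)
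\prod_{i,j=1}^r\frac{(\tilde b_j/a_i)_\infty}{\theta(a_iz_j)} .
\end{equation}
Next, $N$ is a Vandermonde matrix with rescaled rows, and
\begin{equation}\label{A3}
\det N=\frac{(-1)^{rm}D}{(-cA)^m\prod_{j=1}^m\prod_{i=1}^r(1-b_j/a_i)}\ne0 .
\end{equation}
Differentiating (\ref{per}) gives
\[
E'(z_k)=-\frac{\kappa\,(q)_\infty^2}{z_k}\,
\frac{\prod_{l\ne k}\theta(z_k/z_l)}{\prod_i\theta(a_iz_k)} .
\]
From $\theta(t)=(1-t)(qt,q/t)_\infty$ we have
\begin{align*}
(q)_\infty^{2m}\prod_{j\ne l}\theta(y_j/y_l)
&=\epsilon\,Y^{1-m}\Delta(y)^2\,\Pi(y)^2,\\
\prod_{i,j}\theta(y_j/x_i)
&=\frac{(-1)^{nm}X^{-m}\,\Delta(z)\Pi(z)}{\Delta(x)\Pi(x)\Delta(y)\Pi(y)} .
\end{align*}
As $AXY=1$ and $(-1)^{m+nm}=(-1)^{rm}$, these combine to
\begin{equation}\label{A4}
\prod_{j=1}^mE'(y_j)=\epsilon\,(-1)^{rm}(\kappa A)^m\,
\frac{\Delta(z)\Pi(z)\Delta(y)\Pi(y)}{\Delta(x)\Pi(x)\prod_{i,j}\theta(a_iy_j)} .
\end{equation}
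Now divide (\ref{A2}) by (\ref{A3}) and (\ref{A4}). The factors $1-b_j/a_i$
turn $\tilde b$ back into $b$, and $(-c/\kappa)^m=\rho^m$. This gives
(\ref{ratio}).

\section{Derivation of (\ref{defect})}\label{app-T}

We use a telescoping argument of the usual kind for contiguous very-well-poised
sums; see \cite{Ma} for related recent work. Put
\[
t=wq^k,\qquad v=q/e_2=\prod_{i\ne2}e_i,\qquad
p_k=\prod_{i=1}^6\frac{(e_iw)_k}{(qw/e_i)_k}.
\]
The summand of $\mathcal Z(0,0,0)$ is $p_k\,t(1-t^2)/[w(1-w^2)]$. By
(\ref{W}), the summand of $\mathcal Z(1,0,0)$ has the additional factor
$U_{e_1}(t)/U_v(t)$, where $U_x(t)=(1-xt)(1-t/x)$. Also
\[
\chi:=\prod_{j=2,3}W_{u_1u_j}(\xi_1,1|\xi_j,0)
=\frac v{e_1}\prod_{j=3}^6\frac{1-e_1e_j}{1-v/e_j}.
\]

Define $D_k=p_k\prod_{i\ne2}(1-t/e_i)/(1-t/v)$, with a single factor $1-t/v$
in the denominator. Then $D_{k+1}-D_k=p_k\,\mathcal N(t)/U_v(t)$, where
\[
\mathcal N(t)=(1-t/v)\prod_{i\ne2}(1-e_it)-(1-vt)\prod_{i\ne2}(1-t/e_i).
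\]
We have $\mathcal N(0)=0$ and $t^6\mathcal N(1/t)=-\mathcal N(t)$. So
$\mathcal N$ is $t(1-t^2)$ times a palindromic quadratic polynomial. Since
$e_1v=q\xi_1^2\ne1$ and $e_1\ne v$, the latter is a combination of $U_{e_1}$
and $U_v$. Evaluating at $t=v$ and $t=e_1$ (and using continuity if one of
these is $\pm1$), we find
\[
\mathcal N(t)=K_1\,t(1-t^2)\big[U_{e_1}(t)-\chi\,U_v(t)\big],\qquad
K_1=-\frac{\prod_{j=3}^6(1-v/e_j)}{v(1-e_1v)} .
\]
Summing over $k$ shows that the left-hand side of (\ref{defect}), with
$K_0=w(1-w^2)K_1$, equals $D_{+\infty}-D_{-\infty}$.

Clearly $D_{+\infty}=p_\infty$. For the other limit we write
\[
p_k=p_\infty\prod_{i=1}^6\frac{\theta(e_i/t)}{\theta(e_it)}\,
\frac{\big(q/(e_it)\big)_\infty}{(e_i/t)_\infty}.
\]
As $t\to\infty$ we have $D_k/p_k\sim t^4$, while $P(t)=P(w)$. Hence
$D_{-\infty}=p_\infty P(w)$, and (\ref{defect}) follows.

\section{Mathematical Details of the $q\to1$ Limit}\label{app-L}

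Let $q={\rm e}^{-\varepsilon}$ and $[k]=(1-q^k)/(1-q)$. In this appendix
vertical bars always denote absolute values, and the constants implied by
$\lesssim$ are independent of the summation indices and of small
$\varepsilon$.

\subsection{Basic estimates}

For $\tau\in\{1,\ii,-\ii\}$ put $\ell_k(s)=\log(1-\tau q^{k+s})$, with $s$ in a
fixed disc centered at $0$. We have
\[
\ell_k''(s)=-\frac{\varepsilon^2}
{4\sinh^2\frac12\big(\log\tau-\varepsilon(k+s)\big)} .
\]
From $|\sinh(x+\ii y)|^2=\sinh^2x+\sin^2y$ it follows that, for a suitable
$k_*\ge1$,
\begin{equation}\label{C1}
|\ell_k''|\lesssim k^{-2}\quad(\tau=1,\ |k|\ge k_*),\qquad
|\ell_k''|\lesssim\frac{\varepsilon^2}{1+\varepsilon^2k^2}\quad(\tau=\pm\ii).
\end{equation}
By Taylor's formula the same bounds hold for
\begin{equation}\label{C2}
\ell_k(s)-\ell_k(0)-s\big(\ell_k(1)-\ell_k(0)\big).
\end{equation}
The first bound in (\ref{C1}) is summable over $k$, and the second has sum
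${\rm O}(\varepsilon)$. Summing (\ref{C2}) over $k\ge0$ and exponentiating,
with the terms $k<k_*$ taken separately if $\tau=1$, shows that the familiar
limits \cite[Sections 1.3 and 1.10]{GR}
\begin{equation}\label{C3}
\frac{(q^s)_\infty}{(q)_\infty(1-q)^{1-s}}\to\frac1{\Gamma(s)},\qquad
\frac{(\pm\ii q^s)_\infty}{(\pm\ii)_\infty}\to(1\mp\ii)^{-s}
\end{equation}
hold locally uniformly in $s\in\C$.

\subsection{The zeros}

Write $J=(\ii,-\ii)_\infty$, $L=1-\ii$ and $\bar L=1+\ii$. By (\ref{C3}),
\[
\frac{\theta(q^s)}{(q)_\infty^2(1-q)}\to\frac{\sin\pi s}{\pi},\qquad
\frac{\theta(\ii q^s)}{J}\to L^{-s}\bar L^{s-1}.
\]
With (\ref{bal1}) this gives
$c=E(\ii)\to\ii^{n+1}(\bar L/L)^{n+1}=(-1)^{n+1}$. Therefore the left-hand side
of (\ref{per}) at $t=q^s$, divided by $[(q)_\infty^2(1-q)/\pi]^r$, tends
locally uniformly to $(-1)^n$ times (\ref{per1}). Hurwitz's theorem provides
zeros $\zeta_j(q)\to\zeta_j$ and $\zeta_j'(q)\to\zeta'_j$. Together with
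$t=\ii$ they give $r-1$ inequivalent zeros in $t$. The last zero is fixed by
$AZ=1$ to be $-\ii q^{\delta}$, where
\begin{equation}\label{C4}
\delta=-\hat\alpha-\hat\zeta-\hat\zeta'
\end{equation}
and a hat denotes the sum of the components. This proves (\ref{xy}). Condition
(\ref{reg}) holds for small $\varepsilon$ by the assumptions made after
(\ref{per1}).

\subsection{The sums}

Give the first component of $x$ the index $0$, so that
$k_0=-k_1-\dots-k_n$. Each term of $H_{n+1}(a,b;x)$ tends to the corresponding
term of (\ref{calH}), since all factors containing $x_0$ tend to $1$. We need a
summable majorant.

Let $\phi_j(k)=\prod_i(a_ix_j)_k/(b_ix_j)_k$. By (\ref{C2}) and (\ref{bal1}),
the logarithm of $\phi_j(k+1)/\phi_j(k)$ equals
$-(n+1)\big(\ell_k(1)-\ell_k(0)\big)$, up to errors bounded as in (\ref{C1}).
The real parts of the main terms telescope, and $\phi_j(k)$ has a finite limit
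for each fixed $k$. Hence
\[
|\phi_0(k)|\lesssim(1+q^k)^{-n-1},\qquad
|\phi_j(k)|\lesssim\big(1+|[k]|\big)^{-n-1}\quad(j\ge1).
\]
The Vandermonde factor $(x_jq^{k_j}-x_iq^{k_i})/(x_j-x_i)$ is bounded by a
constant times $(1+|[k_i]|)(1+|[k_j]|)$ if $i,j\ge1$, and by a constant times
$(1+q^{k_0})(1+q^{k_j})$ if $i=0$. The whole term is therefore bounded by a
constant times
\begin{equation}\label{C5}
\frac1{1+q^{k_0}}\prod_{j=1}^n\frac{1+q^{k_j}}{(1+|[k_j]|)^2}
\le\prod_{j=1}^n\frac{q^{k_j/2}(1+q^{k_j})}{(1+|[k_j]|)^2},
\end{equation}
where we used $1+q^{k_0}\ge q^{k_0/2}$. For $p\ge1$ we have
$|[-p]|=q^{-p}[p]$ and $[p]\ge p/(1+\varepsilon p)$. So the factor on the right
of (\ref{C5}) with $k_j=\pm p$ is at most
\[
\frac{2q^{p/2}}{[p]^2}\le
\frac{2\,{\rm e}^{-\varepsilon p/2}(1+\varepsilon p)^2}{p^2}\lesssim\frac1{p^2}.
\]
Dominated convergence now applies, with a multiple of
$\prod_j(1+|k_j|)^{-2}$ as majorant. The dual sum is treated in the same way,
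since $\sum_i(\alpha_i+1-\beta_i)=m+1$.

\subsection{The constant}

We insert (\ref{C3}) into (\ref{C}), taking $j=1$ in (\ref{rho}). The infinite
products whose arguments tend to $\pm\ii$ contribute asymptotically
\[
\begin{array}{ll}
\big(J^2L^{\delta-1}\bar L^{-\delta-1}\big)^{m+1}&\text{from }\rho^{m+1},\\[2pt]
J^nL^{\hat\zeta-n}\bar L^{-\hat\zeta-n}&\text{from }\Pi(x),\\[2pt]
J^{-m}L^{m+\hat\zeta'-m\delta}\bar L^{m-\hat\zeta'+m\delta}&\text{from }1/\Pi(y),\\[2pt]
J^{-r}L^{n+1+\hat\alpha}\bar L^{n+1-\hat\alpha}&\text{from the remaining factors.}
\end{array}
\]
By (\ref{C4}) and $r=n+m+2$, the product of these four expressions is $1$.

All other infinite products have the form $(q^s)_\infty$. They produce
$(q)_\infty$ to the power $-4(m+1)+n^2-m^2+r^2-2rn=0$, and $1-q$ to the power
$(m+1)(r-n-m-2)=0$. Each of them may thus be replaced by $1/\Gamma(s)$. For
$\rho$ this replacement gives
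\[
\pi^2\,\frac{\prod_j\sin\pi(\beta_1+\zeta_j)\prod_j\sin\pi(\beta_1+\zeta_j')}
{\prod_i\sin\pi(\beta_1-\alpha_i)}=\frac{\pi^2}K,
\]
by (\ref{per1}) at $s=-\beta_1$. The remaining factors give the Gamma functions
in (\ref{ord}), which completes its proof.

\end{document}
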